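\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Li}{\mathcal L}
\newcommand{\Pl}{\mathcal P}
\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\Hm}{\mathcal H}
\newcommand{\Hil}{\textup{Hil}}
\newcommand{\Diff}{\textup{Diff}}
\newcommand{\Aut}{\textup{Aut}}
\newcommand{\B}{\textup{B}}
\newcommand{\Sp}{\mathbb S}

\begin{document}

\title{Motion Groups and the Hilden Map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be a link in a closed orientable 3-manifold $M$, presented as a plat with respect to a Heegaard surface. The Hilden map sends the intersection of two Hilden braid groups to the motion group of $L$. We determine its image and its kernel up to stabilization, for every $M$ and every $L$. Each motion of $L$ lies in the image once the plat has been stabilized enough. A braid defines the trivial motion if and only if, after stabilization, it is a product of conjugates of braids of three explicit kinds. In spherical and hyperbolic manifolds, and in particular in $\Sp^3$, a single stabilized plat carries the whole motion group. We also show that the motion group of a knot need not be finitely generated.
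\end{abstract}

\section{Introduction}

In \cite{Hil} Hilden observed that a braid which preserves both halves of a plat defines a motion of the corresponding link in $\Sp^3$. Bellingeri and Cattabriga \cite{BC} extended this construction to every closed orientable 3-manifold. They obtained a homomorphism, the Hilden map, from the intersection of two Hilden braid groups to the motion group, and proposed it as a way to study motion groups outside $\Sp^3$. They asked whether it is surjective or injective, and answered for the standard plats of trivial links in $\Sp^3$.

The two ends of this map have since been studied separately. Its domain is closely related to the Goeritz group of the bridge decomposition \cite{HIKK,IK}. Its target is known for trivial links and torus links in the 3-sphere \cite{G,G2,BH}, and for split links it is known in terms of the pieces \cite{BB}. What relates plats to links in general is Birman's theorem \cite{B}, extended to 3-manifolds in \cite{Hy,CG}: isotopic plats are connected by Hilden moves and stabilizations. That theorem does not say which isotopies can be obtained in this way, or when two sequences of moves give the same isotopy.

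In this paper we answer both questions, with no restriction on the manifold, the splitting or the link (Theorem~\ref{main}). After stabilization, every motion comes from the Hilden map, and every element of the kernel is a product of conjugates of bubble twists, circuits and eyeglass twists. So generators and relations for any motion group can be found inside surface braid groups. Only the plat is stabilized; the Heegaard surface never changes.

The closest results that we know concern Heegaard splittings without links. Juh\'asz, Thurston and Zemke \cite{JTZ} found the relations among Heegaard moves by studying two-parameter families of gradient fields. Scharlemann \cite{S} proved that Powell's moves generate the Goeritz groups of $\Sp^3$ after stabilization, and a proof without stabilization has recently been given by Iguchi \cite{I}. Our eyeglass twists are modelled on those of \cite{FS} and play the role of the handleswaps of \cite{JTZ}. The method is that of Cerf \cite{Ce}, with the gradient-like fields of Borodzik and Powell \cite{BP}.

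Section~\ref{defs} interprets the Hilden map in terms of spaces of links, and Section~\ref{statement} states the main theorem. The next three sections compare plats with Morse plats, Morse plats with Morse links, and Morse links with arbitrary links. Section~\ref{end} completes the proof and gives some consequences.

\section{Plats and the Hilden map}\label{defs}

Let $M=H_-\cup_\Sigma H_+$ be a Heegaard splitting, of genus $g\geq 0$, of a closed connected oriented 3-manifold. We work in the smooth category. Let $\Li$ be the space of unoriented links in $M$, with the $C^\infty$ topology. By isotopy extension, the motion group of a link $L$ is
$$\M(M,L)=\pi_1(\Li,L).$$

A link is a \emph{plat} if it is transverse to $\Sigma$ and meets each handlebody in a trivial system of arcs. These arcs are the upper and lower \emph{bridges}, and their endpoints are the \emph{punctures}. A system of disjoint trivializing disks meets $\Sigma$ in a system of arcs, the \emph{shadows}. Plats form an open subset $\Pl$ of $\Li$.

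Let $L$ be a plat with $2n$ punctures. We denote by $\Hil_\pm(L)\subset\B_{2n}(\Sigma)$ the group of braids traced by the endpoints in loops of arc systems in $H_\pm$ based at $L\cap H_\pm$, and we set
$$G(L)=\Hil_-(L)\cap\Hil_+(L).$$

\begin{prop}\label{pi1}
Restriction to the punctures induces an isomorphism from $\pi_1(\Pl,L)$ to $G(L)$.
\end{prop}

\begin{proof}
Two loops of arc systems, one in each handlebody, which trace the same braid can be matched in a collar of $\Sigma$. So the image is $G(L)$.

The map from $\Pl$ to the configuration space of $\Sigma$ is a fibration. For injectivity it is therefore enough to show that the space of trivial arc systems with given endpoints in a handlebody $H$ has simply connected components. Each component is an orbit of $\Diff(H\textup{ rel }\partial)$, which is contractible \cite{Ha1,Ha2}. The stabilizer is connected, as one sees by straightening a diffeomorphism on the trivializing disks and cutting along them. (For the ball, compare \cite{BH}.)
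\end{proof}

The \emph{Hilden map} is the homomorphism induced by inclusion,
$$\Hm_L\colon G(L)=\pi_1(\Pl,L)\longrightarrow\pi_1(\Li,L)=\M(M,L).$$
For $g\geq2$ it is the map $\Hil_n^g\cap\Hil_n^g(\psi\sigma)\to\M(M_\psi,\hat\sigma^\psi)$ of \cite{BC}. For $g\leq1$ the groups of \cite{BC} lie in the quotient of $\B_{2n}(\Sigma)$ by its center, and ours are their preimages.

We fix a Morse function $h$ on $M$ with regular level $\Sigma=h^{-1}(0)$. It has one critical point of index 0 and $g$ of index 1 in $H_-=\{h\leq0\}$, and $g$ of index 2 and one of index 3 in $H_+$. We call $h$ the \emph{height}, and we fix a collar $\Sigma\times[-1,1]$ on which it is the second coordinate.

The upper and lower shadows of a plat can be chosen so that together they form an immersed closed 1-manifold with transverse double points, the \emph{diagram}. After an isotopy through plats, the link is a lift of its diagram to the collar. We may assume that its height has a simple zero at each puncture and exactly one critical point, which is nondegenerate, over each shadow. We call such a plat \emph{standard}, and we always take a standard plat as base point.

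\section{Stabilization and the main theorem}\label{statement}

To insert a \emph{bubble} at a puncture of a standard plat, we change the height near the puncture so that its zero becomes three simple zeros, separated by one maximum and one minimum. This is Birman's stabilization. A bubble can be rotated around its strand. It can also be slid, through plats, from one end of a shadow to the other. Over an upper shadow it travels as a narrow dip to just below $\Sigma$, which stays above the lower bridges crossing that shadow. Lower shadows are symmetric.

Let $n_K$ be the number of upper bridges on a component $K$ of $L$, and let $N\geq\max n_K$. We denote by $L^N$ the plat obtained by inserting $N-n_K$ consecutive bubbles at one puncture of each $K$. Shrinking the bubbles identifies $\M(M,L^N)$ with $\M(M,L)$.

Let $\epsilon\in G(L)$. We carry the bubbles with their punctures along a loop of plats representing $\epsilon$; this replaces one strand for each $K$ by $2(N-n_K)+1$ parallel strands. Then we rotate the bubbles into the direction of the diagram and slide them along it to their initial positions. Any element $\epsilon^N\in G(L^N)$ obtained in this way is called a \emph{stabilization} of $\epsilon$. It defines the same motion as $\epsilon$.

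We now describe three families of loops in $\Pl$.

\begin{description}
\item[Bubble twists] Insert one bubble in a standard plat and rotate it once around its strand. The braid is the full twist of three strands.

\item[Circuits] Insert one bubble in a standard plat and slide it along the diagram once around its component.

\item[Eyeglass twists] Let $D$ be a disk properly embedded in $H_-$ and disjoint from the plat. Suppose that an upper bridge is the tip of a thin finger of the link, which arrives near the center of $D$ and then runs parallel to a radius of $D$ until it crosses $\Sigma$. Let the radius sweep once around $D$, keeping the base of the finger fixed. The bridge travels around $c=\partial D$. As a mapping class the braid is $(T_{c'}T_c^{-1}T_d^{-1})^{\pm1}$, where $T$ denotes a Dehn twist, $d$ surrounds the shadow of the bridge and $c'$ is the band sum of $c$ and $d$. We also allow the roles of $H_-$ and $H_+$ to be exchanged.
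\end{description}

Let $E(L)$ be the subgroup of $G(L)$ generated by the elements that are freely homotopic in $\Pl$ to a loop in one of these families. It is a normal subgroup. Each of these loops is contracted in $\Li$ by shrinking the bubble or retracting the finger, so $E(L)\subset\ker\Hm_L$.

\begin{thm}\label{main}
Let $L$ be a plat with respect to a Heegaard splitting of a closed orientable 3-manifold $M$.
\begin{itemize}
\item[(1)] Every element of $\M(M,L)$ lies in the image of $\Hm_{L^N}$ for all sufficiently large $N$.
\item[(2)] An element $\epsilon\in G(L)$ lies in the kernel of $\Hm_L$ if and only if, for all sufficiently large $N$, it has a stabilization $\epsilon^N$ in $E(L^N)$.
\end{itemize}
\end{thm}

Part (2) applies to every plat, and in particular to $L^N$. So it says when two of the braids provided by (1) represent the same motion.

\section{Morse plats}\label{morseplats}

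Let $\Li^\circ$ be the space of links that avoid the critical points of $h$. A link in $\Li^\circ$ is a \emph{Morse link} if $h$ restricts to a Morse function on it, and we denote the space of Morse links by $\X$. A \emph{Morse plat} is a Morse link whose local maxima have positive height and whose local minima have negative height. Standard plats are Morse plats, and bubble twists and circuits are loops of Morse plats.

Call a properly embedded 1-manifold in $H_-$ \emph{monotone} if it avoids the critical points of $h$ and all the critical points of its height are nondegenerate interior minima. Two of them are \emph{equivalent} if they are isotopic, with fixed endpoints, through monotone ones. A system $a$ of disjoint arcs in $\Sigma$ can be pushed into the collar to give a monotone system $A_a$, well defined up to equivalence.

\begin{lem}\label{sweep}
Every monotone 1-manifold is equivalent to some $A_a$. Hence a Morse plat is a plat. Moreover, every Morse link is joined in $\X$ to a standard plat.
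\end{lem}

\begin{proof}
Let a level rise through $H_-$, and keep the part of the 1-manifold below it in a thin collar, pushed off from disjoint arcs of the level surface. Between critical levels these arcs follow their endpoints by an isotopy of the surface. Before passing a minimum, or a critical point of index 1, move them away from the one or two points where the change takes place. A minimum adds a new short arc. At level 0 we have reached some $A_a$.

The same argument applies to $H_+$, so a Morse plat is joined through Morse plats to a standard one. Given any Morse link, choose disjoint ascending arcs from its maxima in $H_-$ to the interior of $H_+$, and descending arcs from its minima in $H_+$ to the interior of $H_-$. By general position they can be taken to miss the rest of the link and the critical points of $h$. Pulling the extrema along these arcs is a path in $\X$ ending at a Morse plat.
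\end{proof}

The next statement is a geometric form of the generation theorems of \cite{Hil,BC}. We prove it directly.

\begin{prop}\label{realize}
Every element of $G(L)$ is represented by a loop of Morse plats.
\end{prop}

\begin{proof}
We claim that $A_a$ and $A_{a'}$ are equivalent whenever $a$ and $a'$ are shadow systems of the same trivial arcs in $H_-$. Assume this, and let $a$ be the lower shadows of $L$. An isotopy of $\Sigma$ tracing $\epsilon\in G(L)$ takes $a$ to another system $a'$ of lower shadows. It gives a path of monotone systems from $A_a$ to $A_{a'}$, which the claim closes up to a loop. Do the same in $H_+$ and match the two loops by a level-preserving isotopy in the collar. The resulting loop of Morse plats represents $\epsilon$, by Proposition~\ref{pi1}.

To prove the claim, compare the two systems of trivializing disks. Make them leave each bridge in different normal directions and remove the circles of intersection. Surgery along outermost arcs then connects them by a sequence of systems, in which each step replaces one disk by another that meets the previous system only along its bridge. So we may assume that $a$ and $a'$ differ only in their first arcs, and that $a_1\cup a_1'$ is a simple closed curve bounding a disk in $H_-$. After an isotopy of $\Sigma$, we may also assume that the arcs of $a$ are very short. Then $a_1'$ is obtained from $a_1$ by dragging one endpoint around that curve.

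The braid group acts on equivalence classes through level-preserving isotopies of the collar. Let $\Lambda$ be the stabilizer of the class of $A_a$. It contains all the braids which move or rotate the short arcs rigidly. Let $\Sigma'$ be $\Sigma$ minus small disks around $a_2,\ldots,a_n$. Call a simple closed curve $c\subset\Sigma'$ \emph{good} if $\Lambda$ contains the braid which brings $a_1$ next to $c$, drags one endpoint around $c$, and brings $a_1$ back. Changing the route, or the side from which $c$ is approached, multiplies this braid on both sides by elements of $\Lambda$. So the definition depends only on $c$. We must show that every curve in $\Sigma'$ which bounds a disk in $H_-$ is good.

Suppose first that $c$ bounds a disk, disjoint from the other arcs, on which the only critical point of $h$ is a nondegenerate minimum. The first arc can be swept across this disk as a chord with a single minimum. After a perturbation it also avoids the critical points of $h$. So $c$ is good. This applies to trivial curves, to the boundary curves of $\Sigma'$, and to the belt circles of the critical points of index 1.

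Next, if two boundary curves of a pair of pants in $\Sigma'$ are good, so is the third. Indeed, when $a_1$ lies in the pair of pants, the product of the three braids is a rotation of $a_1$.

Call a system of $g$ disjoint curves in $\Sigma'$ \emph{complete} if it bounds disks cutting $H_-$ into a ball. It cuts $\Sigma'$ into a planar surface. So, if its curves are good, repeated use of pairs of pants shows that every curve disjoint from it is good. By surgery along outermost arcs, any two complete systems are joined by a sequence of complete systems in which consecutive ones are disjoint. The belt circles form a complete system, so all complete systems consist of good curves. Every curve bounding a disk is disjoint from one of them, and the claim follows.
\end{proof}

\section{Sorting the critical points}\label{sorting}

In this section we turn families of Morse links into families of plats. There is no obstruction for one parameter. For two parameters the only obstruction is the eyeglass twist.

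\begin{prop}\label{sort}
Let $S$ be a compact manifold of dimension 1 or 2, and let $(L_\theta)_{\theta\in S}$ be a smooth family of Morse links such that $L_\theta$ is a Morse plat for $\theta\in\partial S$.
\begin{itemize}
\item[(1)] If $\dim S=1$, the family is homotopic in $\Li$, relative to $\partial S$, to a family of plats.
\item[(2)] If $\dim S=2$, the same holds after finitely many open disks are removed from the interior of $S$. Each new boundary circle then gives a loop freely homotopic in $\Pl$ to an eyeglass twist.
\end{itemize}
\end{prop}

\begin{proof}
Call the maxima of $L_\theta$ and the critical points of $h$ of index 2 and 3 the \emph{high} points. Call the minima and the critical points of index 0 and 1 the \emph{low} points. We choose a smooth family of vector fields $X_\theta$, tangent to $L_\theta$, which vanish at these points and satisfy $dh(X_\theta)>0$ elsewhere. Near the critical points of $h$ we use the gradient in a fixed Morse chart. Near an extremum of $L_\theta$ there are coordinates $(x,y,u)$ in which
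$$L_\theta=\{y=u=0\},\qquad h=\textup{const}+u\pm x^2,$$
and following \cite{BP} we set
$$X_\theta=\pm x\,\partial_x+(u^2+y^2)\,\partial_u .$$
These coordinates are unique up to a contractible choice and the signs of $x$ and $y$, and the signs do not affect the field. So the family $X_\theta$ exists, by a partition of unity.

Exactly one trajectory leaves a maximum, namely $\{x=y=0,\ u>0\}$. The trajectories arriving at it form the half-plane $\{y=0,\ u\leq0\}$. The picture at a minimum is reversed. Thus only finitely many trajectories leave the high points, only finitely many arrive at the low points, and none of them lies in $L_\theta$. A trajectory from a high point to a low point is therefore a phenomenon of codimension 2. A trajectory between two high points, or between two low points, has codimension 1 unless it involves the point of index 3 or 0.

Perturb the fields away from the links and the zeros, so that the family is generic. Then a trajectory from a high to a low point occurs only for finitely many \emph{exceptional} parameters, and never if $\dim S=1$. At an exceptional parameter there is one such trajectory, it is unfolded transversally, and none of the phenomena of codimension 1 occurs. There are no exceptional parameters on $\partial S$, since there the high points lie above the low points.

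Call a function $f$ on $M$ \emph{adapted} to $\theta$ if $f-h$ is constant near each zero of $X_\theta$ and $df(X_\theta)>0$ away from the zeros. We use the rearrangement theorem: any values at the zeros which increase strictly along the connecting trajectories are taken by some adapted function. It follows by repeated application of \cite[Theorem~4.1]{Mi}. The proof given there uses only that $h$ increases strictly along the flow off finitely many zeros; see \cite{BP} for fields tangent to a submanifold.

Let $C_\theta$ be the set of adapted functions which are positive at the high points and negative at the low points. It is convex. If $\theta$ is not exceptional it is nonempty: prescribe the values $h+k$ at the high points and $h-k$ at the low points, for a large constant $k$. An element of $C_\theta$ belongs to $C_{\theta'}$ for all $\theta'$ near $\theta$. Remove small disks around the exceptional parameters. A partition of unity now gives a smooth family $f_\theta\in C_\theta$, equal to $h$ on $\partial S$.

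The functions $(1-s)h+sf_\theta$, for $0\leq s\leq1$, are adapted. They have the same critical points in $M$ as $h$, and the same signs there. So their zero levels form an isotopy from $\Sigma$ to $f_\theta^{-1}(0)$. Extend it to an ambient isotopy $\Psi_{\theta,s}$, smooth in $\theta$ and constant for $\theta\in\partial S$. The link $L_\theta$ is a Morse plat for the function $f_\theta$. By Lemma~\ref{sweep}, applied to this function, $\Psi_{\theta,1}^{-1}(L_\theta)$ is a plat. So $\Psi_{\theta,s}^{-1}(L_\theta)$ is the required homotopy.

It remains to identify the loop around an exceptional parameter $\theta_0$, where a trajectory runs from a high point $p$ to a low point $q$. They are not both critical points of $h$, since $h(p)<h(q)$. By symmetry we may assume that $p$ is a maximum of the link. Then $q$ is a minimum or has index 1. By genericity and rearrangement there is a function $f_0$, adapted to $\theta_0$, with
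$$f_0(p)=-2,\qquad f_0(q)=-1,$$
which is less than $-3$ at the other low points and positive at the other high points. It is adapted to all $\theta$ in a small disk around $\theta_0$.

For $\theta$ on the boundary of this disk, the trajectory $\eta_\theta$ leaving $p$ misses $q$ and reaches $f_0^{-1}(0)$. The rearrangement construction raises $p$ to a positive level, changing $f_0$ only in a thin neighborhood of $p\cup\eta_\theta$. By convexity of $C_\theta$, we may compute the loop with these functions. Each plat of the loop is then obtained by pulling the maximum $p$ across $f_0^{-1}(0)$, as a thin finger along $\eta_\theta$.

Let $D\subset\{f_0\leq0\}$ be the ascending disk of $q$ if $q$ has index 1. If $q$ is a minimum, let it be the frontier of a thin neighborhood of the ascending half-disk of $q$. In both cases $D$ is properly embedded and disjoint from the link. The trajectory $\eta_\theta$ arrives near $q$ and then runs along $D$ to its boundary. In the level $f_0=-3/2$, transversality says that $\eta_\theta$ winds once around the trajectory arriving at $q$ as $\theta$ goes around $\theta_0$. So the finger sweeps once around $D$, and the loop is an eyeglass twist.
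\end{proof}

\section{Removing births and deaths}\label{births}

We now make the number of maxima constant in a family of links. The idea is to keep a supply of bubbles on each component, and to bring one to the place where a birth is about to occur.

Let $\Li_N\subset\Li^\circ$ be the open set of links on each component of which the height has at most $2N$ critical points, counted with multiplicity. Let $\X_N\subset\X$ consist of the links with exactly $N$ maxima on each component. Let $R$ be the normal subgroup of $\pi_1(\X_N,L^N)$ generated by the loops freely homotopic in $\X_N$ to bubble twists or circuits.

\begin{prop}\label{constant}
There is a homomorphism $\Theta\colon\pi_1(\Li_N,L)\to\pi_1(\X_N,L^N)/R$ with the following properties.
\begin{itemize}
\item[(1)] The elements $\gamma$ and $\Theta(\gamma)$ define the same motion.
\item[(2)] If $\gamma$ is a loop of Morse plats, then $\Theta(\gamma)$ is represented by a stabilization of $\gamma$ consisting of Morse plats.
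\item[(3)] Suppose that $\gamma$ is freely homotopic in $\Li_N$ to a loop $\mu$ of Morse links which moves only one short arc, inside a small ball. Then $\Theta(\gamma)$ is represented by a loop freely homotopic in $\X_N$ to one which agrees with $\mu$ in that ball and is stationary outside it.
\end{itemize}
\end{prop}

We need some terminology. A \emph{box} for a link $L'$ is an embedded rectangle $J\times I$ in $M$ such that
\begin{itemize}
\item[(i)] $h$ has positive derivative along the segments $\{s\}\times I$;
\item[(ii)] $L'$ meets the rectangle in a graph over $J$, whose endpoints are regular points of $h|_{L'}$;
\item[(iii)] all heights on this graph are greater than those on the bottom side and less than those on the top side.
\end{itemize}
Suppose that the graph has $r$ critical points, counted with multiplicity, and let $m\geq r$ have the same parity as $r$. Consider the graphs in the box which agree with $L'$ near their ends and have exactly $m$ critical points, all nondegenerate. \emph{They form a weakly contractible space.} Indeed, by (i) a graph is determined by its height function. The possible positions of the critical points in $J$ form a convex set. For given positions the height functions form a convex set, which is nonempty by (iii), and one can choose an element of it continuously in the positions. If $L'$ is a Morse plat and its graph crosses $\Sigma$, the same argument applies to the subspace where the maxima are positive and the minima negative.

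A \emph{decoration} of $L'\in\Li_N$ is a finite set of disjoint boxes, each labelled by such a number $m$. We require that the boxes contain all degenerate critical points of $h|_{L'}$, and that replacing the graphs as above gives links in $\X_N$. These links are the \emph{resolutions} of the decoration, and they form a weakly contractible space.

A decoration can be changed by an isotopy of its boxes. It can also be \emph{refined}: a box $J\times I$ is replaced by a possibly empty set of disjoint boxes $J'\times I$ with $J'\subset J$, labelled so as to give a decoration again. The resolutions of the refinement are among those of the original. A \emph{chain} is a finite sequence of isotopies, refinements and their inverses. It determines a path in $\X_N$ between the spaces of resolutions at its ends, up to homotopy.

A decoration, or a chain, of $L'$ persists for all links near $L'$: we transport it by diffeomorphisms close to the identity, depending continuously on the link. This works because (i)--(iii) are open conditions, and $r$ can only drop by an even number.

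From now on we also call a box with $r=0$ and $m=2$ a bubble. A small box is determined, up to a contractible choice, by a point of the link and an ascending vector there which is not tangent to the link. These vectors form a convex set at a critical point, and a set homotopy equivalent to a circle at a regular point. A bubble can \emph{pass} a critical point: it is absorbed in a box around that point, and this box is then refined so as to release the bubble on the other side.

\begin{lem}\label{chains}
Any two decorations of a link $L'\in\Li_N$ are joined by a chain. The loop determined by a closed chain is a product of loops freely homotopic in $\X_N$ to bubble twists, circuits or their inverses.
\end{lem}

\begin{proof}
Every decoration has a \emph{simple} refinement. It consists of bubbles, and of one box with $m=r$ around each degenerate critical point, containing no other critical point. The number of bubbles on each component is determined by $L'$. Any two simple decorations are related by isotopies and passes, which proves the first assertion.

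For the second we may assume that $L'$ is a Morse link, since chains persist. Two simple refinements of one decoration are joined by isotopies and passes inside its boxes. The corresponding path stays in its weakly contractible space of resolutions. So we may assume that the closed chain only moves bubbles, by isotopies and passes.

Suppose first that there is one bubble. By Lemma~\ref{sweep} we can move $L'$ through Morse links to a standard plat, carrying the chain along. Each extremum now lies in a preferred box, a vertical rectangle over its slightly extended shadow. For an upper bridge the bottom of this box is just below $\Sigma$, and for a lower bridge its top is just above $\Sigma$. Boxes around one extremum are isotopic, so we may assume that every pass uses the preferred box. It is then the slide of the bubble along a shadow. Between two passes, the bubble describes a loop of boxes on one monotone arc, based at the puncture of this arc. Such a loop is homotopic to a power of the bubble twist. Hence the closed chain is a product of conjugates of bubble twists and a power of the circuit.

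Suppose now that there are several bubbles, and work modulo conjugates of twists and circuits. We can freeze all bubbles but one, replacing them by resolutions. By the previous case, the path obtained by moving the remaining one depends only on its initial and final boxes. Moves of two bubbles in disjoint intervals commute. So the loop depends only on the homotopy class of the motion of the bubbles, as a configuration of distinct unordered points of $L'$. The fundamental group of this configuration space is generated by the cyclic shifts of the bubbles on the single components.

To compute a shift, place the bubbles of the component consecutively in one box without critical points. In the shift, the last bubble travels around the component to the beginning of the box, and then all of them advance one step inside the box. Compare this with the closed chain in which the other bubbles are frozen: the last one makes the same journey, and then passes their extrema inside the box to regain its place. The two loops differ only by paths of graphs in that box with a fixed number of critical points, so they are homotopic. The second loop moves a single bubble, and we have dealt with that case.
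\end{proof}

\begin{proof}[Proof of Proposition~\ref{constant}]
Every link in $\Li_N$ has a decoration. At the base point we use the one having $L^N$ as a resolution, with at most one box on each component, placed at a puncture. Divide a loop $\gamma$ into short paths and choose a continuous family of decorations on each. Join the decorations at the division points by chains. Taking resolutions gives a loop in $\X_N$, whose class modulo $R$ is $\Theta(\gamma)$.

By Lemma~\ref{chains}, the class does not depend on the chains. It does not depend on the decorations either, since two choices are joined near any parameter by a persistent chain. For a homotopy of loops, subdivide the square so finely that one decoration persists over each cell. Each cell then contributes a null-homotopic loop. So $\Theta$ is a well-defined homomorphism.

Linear interpolation of heights in the boxes joins every resolution to the original link, compatibly with isotopies and refinements. This gives (1). For (2), carry the boxes with their punctures along $\gamma$, and bring them back by a chain through the preferred boxes of $L$. All these boxes cross $\Sigma$, so the resolutions can be chosen to be Morse plats. The result is a stabilization of $\gamma$. For (3), decorate $\mu$ by stationary bubbles outside the ball.
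\end{proof}

\section{The Hilden map and the motion groups}\label{end}

\begin{proof}[Proof of Theorem~\ref{main}]
The links through a critical point of $h$ form a subset of codimension 2 in $\Li$. In a generic family in $\Li^\circ$ with at most two parameters, the critical points of the height have multiplicity at most 3. So a compact generic family lies in $\Li_N$ for all large $N$.

(1) Represent the motion by a generic loop $\gamma$, and take $N$ with $\gamma\subset\Li_N$. By Proposition~\ref{constant}, the same motion is represented by a loop in $\X_N$ based at $L^N$. By Proposition~\ref{sort}(1), it is represented by a loop of plats based at $L^N$.

(2) The condition is sufficient because $\epsilon$ and $\epsilon^N$ define the same motion. Conversely, let $\epsilon\in\ker\Hm_L$. By Proposition~\ref{realize}, it is represented by a loop $\gamma$ of Morse plats. A generic null-homotopy of $\gamma$ meets $\Li\setminus\Li^\circ$ transversally in finitely many points. So, in $\pi_1(\Li^\circ,L)$, the loop $\gamma$ is a product of conjugates of loops $\mu_1,\ldots,\mu_k$. Here $\mu_j$ is a small loop around a link $L_j$ through one critical point $c_j$ of $h$, and it moves only a short arc near $c_j$.

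We may deform $L_j$ among the links through $c_j$ without changing the free homotopy class of $\mu_j$. Rotate its tangent line so that its height has at $c_j$ a nondegenerate minimum if $c_j\in H_-$, and a nondegenerate maximum if $c_j\in H_+$. The indices of the critical points allow this. After a further perturbation the height is a Morse function on $L_j$, so $\mu_j$ is a loop of Morse links.

The expression for $\gamma$ holds in $\pi_1(\Li_N,L)$ for all large $N$, and we apply $\Theta$ to it. We obtain a stabilization $\epsilon^N$, consisting of Morse plats, which in $\pi_1(\X_N,L^N)$ is a product of conjugates of bubble twists, circuits, their inverses, and loops $\mu_j'$. The loop $\mu'_j$ agrees with $\mu_j$ near $c_j$ and is stationary elsewhere.

The extremum near $c_j$ already lies on the correct side of $\Sigma$. Pull the other extrema across $\Sigma$ as in Lemma~\ref{sweep}, away from $c_j$, shrinking $\mu_j'$ if necessary. Then $\mu_j'$ becomes a small loop of Morse plats around a plat through $c_j$. In particular it is null-homotopic in $\Pl$.

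The product is now described by a map of a compact planar surface to $\X_N$, all of whose boundary loops consist of Morse plats. One boundary loop is $\epsilon^N$. The others are bubble twists, circuits, or null-homotopic in $\Pl$. By Proposition~\ref{sort}(2), there is a planar surface in $\Pl$ with the same boundary loops, together with some eyeglass twists. Hence $\epsilon^N\in E(L^N)$.
\end{proof}

\begin{cor}\label{onto}
If $\M(M,L)$ is finitely generated, then $\Hm_{L^N}$ is surjective for all sufficiently large $N$. This holds for every link in a spherical or hyperbolic 3-manifold.
\end{cor}

\begin{proof}
The first assertion follows from Theorem~\ref{main}(1). For the second, consider the exact sequence
$$\pi_1\Diff(M)\to\M(M,L)\to\pi_0\Diff(M,L)\to\pi_0\Diff(M).$$
For these manifolds $\Diff(M)$ is homotopy equivalent to the compact Lie group of isometries \cite{Ha2,Ga,BK}. So the first group is finitely generated and the last one is finite. Let $Y$ be the exterior of $L$. The classifying space of $\Diff(Y\textup{ rel }\partial)$ has the homotopy type of a finite complex \cite{BBS}, so $\pi_0\Diff(Y\textup{ rel }\partial)$ is finitely generated. Its image has finite index in $\pi_0\Diff(M,L)$. It follows that $\M(M,L)$ is finitely generated.
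\end{proof}

\begin{rem}
Stabilization is needed even for a minimal plat of a knot in $\Sp^3$. Let $L$ be a 2-bridge plat of the knot $7_4$. An element of $G(L)$ preserves two distinct slopes on the four-punctured sphere, so its mapping class lies in the Klein four-group. Thus $G(L)$ induces at most four elements of $\pi_0\Diff(\Sp^3,L)$. But this knot has eight orientation-preserving symmetries \cite{KS}, and all of them come from motions.

No fixed number of stabilizations works for all plats. Take a trivial link whose two components have $1$ and $k+1$ upper bridges. The motion exchanging them requires at least $k$ bubbles.
\end{rem}

For the trivial knot we obtain the analogue for bridge spheres of the stable theorem of \cite{S}.

\begin{cor}
Let $L$ be any plat of the trivial knot in $\Sp^3$. Every element of $G(L)$ which preserves the orientation of $L$ has a stabilization in $E(L^N)$ for large $N$.
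\end{cor}

\begin{proof}
By \cite{Ha2}, the space of trivial knots is homotopy equivalent to the space of great circles. So the motion group has order two, and its nontrivial element reverses the knot. Now apply Theorem~\ref{main}(2).
\end{proof}

The hypothesis of Corollary~\ref{onto} can fail.

\begin{prop}
Let $P$ be a closed orientable hyperbolic 3-manifold and let $K\subset P$ be a knot with hyperbolic complement. Then the motion group of $K$ in $M=P\#\mathbb{RP}^3$ is not finitely generated.
\end{prop}

\begin{proof}
Set $\Gamma=\pi_1(P\setminus K)$, $Q=\pi_1(P)$ and $C=\mathbb Z/2$, and let $\Gamma_0$ be the kernel of $\Gamma\to Q$. Then $\pi_1(M\setminus K)=\Gamma*C$ and $\pi_1(M)=Q*C$. In each product the two factors are freely indecomposable, not infinite cyclic, and not isomorphic. So each outer automorphism has a unique representative preserving both factors. This gives a homomorphism $\M(M,K)\to\Aut(\Gamma)$. Let $A$ be its image.

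A motion acts on $\pi_1(M)$ by an inner automorphism, so the elements of $A$ induce the identity on $Q$. Since $\Gamma$ and $Q$ have trivial center, the inner automorphisms in $A$ form a subgroup of $\Gamma_0$. Conversely, take a loop in $\Gamma_0$ and frame it so that it is null-homotopic in the frame bundle of $P$. Dragging the summand $\mathbb{RP}^3$ around it gives a diffeomorphism of $(M,K)$ which is isotopic to the identity in $M$. It acts on $\Gamma$ as conjugation by that loop or its inverse. By Mostow rigidity $\Gamma$ has finite outer automorphism group, so $\Gamma_0$ is a subgroup of finite index in $A$.

Now $\Gamma_0$ is the fundamental group of the complement of the preimage of $K$ in hyperbolic space. This preimage has infinitely many components, whose meridians are independent in homology. So neither $\Gamma_0$ nor $A$ is finitely generated.
\end{proof}

Our proof obtains $N$ from the number of maxima appearing in a given motion or null-homotopy. It gives no bound in terms of the plat alone, and it leaves two problems open.

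\begin{que}
Is $\Hm_{L^N}$ surjective for large $N$ even when $\M(M,L)$ is not finitely generated? Is its kernel equal to $E(L^N)$ for large $N$?
\end{que}

\end{document}
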